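\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\add}{\mathtt{add}}
\newcommand{\cov}{\mathtt{cov}}
\newcommand{\non}{\mathtt{non}}
\newcommand{\cof}{\mathtt{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cantor}{2^\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\tree}{\omega^{<\omega}}
\newcommand{\res}{\mathord{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Two nonprecipitousness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
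I prove in ZFC that the meager ideal is not precipitous, and neither is the $\sigma$-ideal generated by the closed null sets. I also prove that the Lebesgue null ideal is not precipitous unless Cicho\'n's diagram takes at least three values. For Lebesgue measure, this answers a question of Zapletal in every model with $\fc\leq\aleph_2$.
\end{abstract}

\section{Introduction}

The second of the two preservation theorems of Zapletal \cite{z:two} rests on a game played with definable sets of reals. I will determine what happens to this game for the classical ideals when the players may use arbitrary sets. Recall

\begin{definition}
\cite{gjm} Let $I$ be a $\sigma$-ideal on a set $X$. In the \emph{descending chain game} the players Empty and Nonempty take turns, Empty first, choosing $I$-positive sets $B_0\supset B_1\supset\dots$. Empty wins if $\bigcap_nB_n=\emptyset$. The ideal is \emph{precipitous} if Empty has no winning strategy.
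\end{definition}

By \cite{gjm}, this is equivalent to the wellfoundedness of the generic ultrapowers obtained by forcing with $\mathcal{P}(X)/I$.

Suppose that $I$ is the null ideal of a pavement submeasure with countably many Borel pavers, the basic example being outer Lebesgue measure. Zapletal shows from large cardinals that Nonempty wins the game as long as all moves are universally Baire. He identifies this proviso as the obstacle to extending his theorem to undefinable forcings, and he asks whether such ideals can consistently be precipitous (\cite{z:two}, after Lemma 3.1). The same question can be asked about the meager ideal.

There is evidence for a positive answer. Starting from a measurable cardinal, Komj\'ath \cite{komjath} forced a nonmeager set on which the meager ideal is $\aleph_1$-saturated, and therefore precipitous. Shelah \cite{shelah} did the same for the null ideal, and Kumar and Shelah \cite{ks} for both ideals at once. One might hope to repeat such a construction below every positive set. On the negative side, Matsubara and Shioya \cite{ms} showed that an ideal with $\non(I)=\cof(I)$ is not precipitous. This settles the matter under the Continuum Hypothesis or Martin's Axiom, but the hypothesis fails for both ideals in the Miller model, for example.

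Write $\cM$ for the meager ideal, $\cN$ for the null ideal, and $\cE$ for the $\sigma$-ideal generated by the closed null sets. The first theorem uses nothing beyond ZFC.

\begin{theorem}
\label{firsttheorem}
The ideals $\cM$ and $\cE$ are not precipitous.
\end{theorem}

The proof also produces a nonmeager set each of whose nonmeager subsets can be partitioned into $\add(\cM)$ many nonmeager pieces. Thus sets like Komj\'ath's are never dense in $\mathcal{P}(\cantor)/\cM$. The second theorem concerns measure.

\begin{theorem}
\label{secondtheorem}
If the ideal $\cN$ is precipitous then
\[\add(\cN)<\cov(\cM)\leq\non(\cN)<\cof(\cN).\]
In particular, $\cN$ is not precipitous if $\fc\leq\aleph_2$, or if there is a nonnull set of size $\aleph_1$.
\end{theorem}

The new part is the first inequality. The second is classical and the third is the result of \cite{ms}. Together they give a negative answer to Zapletal's question for Lebesgue measure in all models of $\fc\leq\aleph_2$, which is the setting in which countable support iterations are used. I have not been able to settle the remaining configuration, and I do not know whether ZFC alone refutes the precipitousness of $\cN$. The end of Section~\ref{measuresection} explains where the method stops.

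Both proofs use a set on which the ideal behaves well to build one on which it behaves badly. A precipitous ideal satisfies a form of Fodor's lemma on some positive set $Y$. Above $Y$ I will place the graphs of a transfinite sequence of Borel functions. Each graph is small, but each small subset of the plane is negligible \emph{within} all but boundedly many of the graphs. On the resulting set the ideal imitates the ideal of bounded subsets of a cardinal, and Empty wins. The main work is to construct the functions in models which may contain no Luzin or Sierpi\'nski sets.

My notation follows \cite{jech}, and for cardinal invariants \cite{bj} and \cite{blass}. All $\sigma$-ideals are proper and contain the singletons. Given an ideal, its members are called \emph{small} and the other sets \emph{positive}. I identify $\cantor$ with the plane $\cantor\times\cantor$ by interleaving the coordinates. This is a measure preserving homeomorphism, so it respects $\cM$, $\cN$ and $\cE$. The usual measure on either space is denoted by $\lambda$. An \emph{interval partition} is a partition of $\omega$ into finite intervals.

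\section{Least functions}

This section reduces both theorems to the construction of a sequence of functions. Fix a $\sigma$-ideal $I$ and let $\kappa=\add(I)$, a regular uncountable cardinal.

\begin{definition}
A \emph{grading} of a positive set $B$ is a function $f:B\to\kappa$ all of whose fibers are small. The grading is \emph{normal} if, for every positive set $C\subset B$, every function $g:C\to\kappa$ with $g<f$ pointwise on $C$ is constant on some positive set.
\end{definition}

Some positive set has a grading. Just take $\kappa$ many small sets with positive union, and send each point of the union to the least index of a set containing it. The restriction of a grading to a positive set is again a grading, and the preimage of a bounded subset of $\kappa$ under a grading is small. The next lemma is the usual least function argument from the theory of precipitous ideals; see \cite{jech}, Chapter 22.

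\begin{lemma}
\label{gamelemma}
Suppose that $W$ is a positive set with a grading, and that no positive subset of $W$ has a normal grading. Then
\begin{enumerate}
\item $I$ is not precipitous;
\item every positive subset of $W$ can be partitioned into $\kappa$ many positive sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Empty opens with $B_0=W$ and picks a grading $f_0$ of it. Suppose he has played $B_{2n}$ and picked its grading $f_n$, and Nonempty answers with $B_{2n+1}$. The grading $f_n\res B_{2n+1}$ is not normal, so there is a positive set $B_{2n+2}\subset B_{2n+1}$ with a grading $f_{n+1}<f_n$. Empty plays this set. A point of $\bigcap_nB_n$ would give an infinite descending sequence of ordinals, so he wins.

For (2), suppose that a positive set $B\subset W$ does not contain $\kappa$ many disjoint positive sets. Let $f$ be a grading defined on all of $B$ except for a small set. Take a maximal disjoint family of positive sets $C\subset\dom(f)$ carrying a grading $g_C<f$. The family has size less than $\kappa$, and by maximality it covers $B$ up to a small set. So $\bigcup_Cg_C$ is again a grading defined on all of $B$ except for a small set, and it lies below $f$. Repeating this step $\omega$ times gives an infinite descending sequence of ordinals at some point of $B$, a contradiction.
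\end{proof}

Now let $I$ be one of $\cM$, $\cN$, $\cE$. The only special feature of these ideals used below is that $A\in I$ implies $A\times\cantor\in I$. In other words, a positive subset of the plane has a positive projection to the first coordinate.

\begin{definition}
A \emph{Luzin sequence} for $I$ is a sequence $\langle u_\alpha:\alpha<\kappa\rangle$ of functions from $\cantor$ to $\cantor$, where $\kappa=\add(I)$, such that
\begin{enumerate}
\item the graph of each $u_\alpha$ belongs to $I$;
\item for every subset $H$ of the plane which belongs to $I$, there is $\gamma<\kappa$ such that $\{y:\langle y,u_\alpha(y)\rangle\in H\}\in I$ whenever $\gamma\leq\alpha<\kappa$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{keylemma}
If $I$ has a Luzin sequence, then there is a set $W$ as in Lemma~\ref{gamelemma}. In particular, $I$ is not precipitous.
\end{lemma}

\begin{proof}
If no positive set has a normal grading, then any positive set with a grading serves as $W$. So assume that $\beta:Y\to\kappa$ is a normal grading of a positive set $Y\subset\cantor$. Let $\langle u_\alpha:\alpha<\kappa\rangle$ be the Luzin sequence, identify each function with its graph, and put
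\[W=\{\langle y,u_\alpha(y)\rangle:y\in Y,\ \alpha<\beta(y)\}.\]
The Luzin sequence enters through the following observation.
\begin{itemize}
\item[$(*)$] If for each $i<\kappa$ the set $Y_i\subset\cantor$ is positive and $i\leq\alpha_i<\kappa$, then the subset $\bigcup_{i<\kappa}u_{\alpha_i}\res Y_i$ of the plane is positive.
\end{itemize}
Indeed, if this union $H$ were small, then for large $i$ the positive set $Y_i$ would be included in the small set $\{y:\langle y,u_{\alpha_i}(y)\rangle\in H\}$.

Applied with $\alpha_i=i$ and $Y_i=\{y\in Y:\beta(y)>i\}$, the observation shows that $W$ is positive. Sending each point of $W$ to the least $\alpha$ such that it lies on $u_\alpha$ is a grading of $W$.

It remains to show that a grading $f$ of a positive set $B\subset W$ is never normal. Fix $i<\kappa$. Since $I$ is closed under unions of fewer than $\kappa$ sets, the set
\[B_i=\{z\in B:f(z)>i\}\setminus\bigcup_{\alpha<i}u_\alpha\]
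is positive, and so is its projection $Y_i'\subset Y$. For each $y\in Y'_i$ use the definition of $W$ to choose $\alpha(y)<\beta(y)$ such that $\langle y,u_{\alpha(y)}(y)\rangle\in B_i$. Necessarily $\alpha(y)\geq i$. As $\beta$ is normal, there is a positive set $Y_i\subset Y'_i$ on which $\alpha(y)$ has a constant value $\alpha_i\geq i$. Let $C_i=u_{\alpha_i}\res Y_i\subset B_i$.

The set $C=\bigcup_{i<\kappa}C_i\subset B$ is positive by $(*)$. For $z\in C$ let $g(z)$ be the least $i$ with $z\in C_i$. Each fiber of $g$ lies on a single graph and so is small. Moreover $g<f$ on $C$, because $f>i$ on $C_i$. Thus $f$ is not normal.
\end{proof}

For completeness I include a proof of the result of Matsubara and Shioya, which holds for every $\sigma$-ideal.

\begin{lemma}
\label{mslemma}
\cite{ms} If $\non(I)=\cof(I)$ then $I$ is not precipitous.
\end{lemma}

\begin{proof}
Let $\theta$ be the common value and let $\{H_\xi:\xi<\theta\}$ be cofinal in $I$. Suppose that $B$ is positive and $f:B\to\theta$ is injective. Since sets of size less than $\theta$ are small, it is possible to choose by recursion distinct points $x_\xi\in B\setminus H_\xi$ with $f(x_\xi)>\xi$, for $\xi<\theta$. The set $\{x_\xi:\xi<\theta\}$ is positive, and $x_\xi\mapsto\xi$ is an injection lying below $f$. Empty wins by opening with a positive set of size $\theta$ and applying this construction to each answer of Nonempty.
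\end{proof}

\section{Category}

In view of Lemma~\ref{keylemma}, the part of Theorem~\ref{firsttheorem} concerning $\cM$, as well as the partition property stated after it, is a consequence of the following.

\begin{lemma}
\label{categorylemma}
The meager ideal has a Luzin sequence consisting of Borel functions.
\end{lemma}

I will use the standard description of meager sets. Given $x\in\cantor$ and an interval partition $\Pi$, say that $y\in\cantor$ \emph{matches} $(x,\Pi)$ if $y\res K=x\res K$ for infinitely many $K\in\Pi$. The points matching $(x,\Pi)$ form a dense $G_\delta$ set. Conversely, for every meager set there is a pair $(x,\Pi)$ matched by none of its elements (\cite{blass}, Theorem 5.2).

The last property persists if $\Pi$ is replaced by any interval partition each of whose intervals includes an interval of $\Pi$. So all intervals may be assumed to have at least two points. The endpoints can also be aligned with the interleaving of coordinates, which gives the version for the plane: if $H\subset\cantor\times\cantor$ is meager, there are $v,w\in\cantor$ and an interval partition $\Sigma$ such that
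\begin{equation}
\label{planar}
\text{if $y\res J=v\res J$ and $z\res J=w\res J$ for infinitely many $J\in\Sigma$, then $\langle y,z\rangle\notin H$.}
\end{equation}

Let $x\in\cantor$, and let $\Pi$ be a partition into intervals $K_0<K_1<\dots$ with at least two points each. Define a Borel function $u=u_{x,\Pi}:\cantor\to\cantor$ as follows. If $y$ matches $(x,\Pi)$, let $n_0<n_1<\dots$ list the numbers $n$ with $y\res K_n=x\res K_n$, and put
\[u(y)(k)=y(\min K_{n_k+1}).\]
Thus $u(y)$ records the bit of $y$ which follows each interval of agreement. If $y$ does not match $(x,\Pi)$, let $u(y)$ be the zero sequence. As long as $y$ avoids agreement with $x$, the output falls behind the input, and later bits of $y$ can then prescribe it freely. The next claim makes this precise.

\begin{claim}
\label{categoryclaim}
Let $v,w\in\cantor$ and let $\Sigma$ be an interval partition. Call $J\in\Sigma$ \emph{clean} if there is no $K\in\Pi$ with $K\subset J$ and $v\res K=x\res K$. If infinitely many intervals of $\Sigma$ are clean, then for comeager many $y$ there are infinitely many $J\in\Sigma$ such that $y\res J=v\res J$ and $u(y)\res J=w\res J$.
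\end{claim}

\begin{proof}
Fix $m\in\omega$ and a finite binary string $s$. I will find a string $t\supset s$ and an interval $J\in\Sigma$ with $\min J\geq m$ such that every $y\supset t$ which matches $(x,\Pi)$ satisfies $y\res J=v\res J$ and $u(y)\res J=w\res J$. This is enough, since for each $m$ such strings $t$ determine a dense open set, and comeager many $y$ match $(x,\Pi)$.

Choose a clean interval $J=[a,b]$ with $a\geq\max\{m,|s|,2\}$, and let $n$ be such that $b\in K_n$. Extend $s$ to a string $t_0$ with domain $K_0\cup\dots\cup K_{n+1}$ so that $t_0\res J=v\res J$ and $t_0\res K_{n+1}\neq x\res K_{n+1}$. Let $l$ be the number of intervals of $\Pi$ on which $t_0$ agrees with $x$. Since $J$ is clean, each such interval either starts below $a$ or equals $K_n$. All intervals of $\Pi$ have at least two points, so $l\leq\lceil a/2\rceil+1\leq a$.

Now for $k=l,\dots,b$ in turn, extend the string over the next two intervals of $\Pi$. On the first one, copy $x$. On the second one, put $w(k)$ at the first position, differ from $x$ at the second position, and fill the rest arbitrarily. Call the resulting string $t$. If $y\supset t$ matches $(x,\Pi)$, then the interval copied at step $k$ is $K_{n_k}$, and therefore $u(y)(k)=w(k)$ for all $k\in[l,b]$. As $J\subset[l,b]$, the string $t$ is as required.
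\end{proof}

Towards the proof of Lemma~\ref{categorylemma}, let $\kappa=\add(\cM)$ and let $A_\gamma:\gamma<\kappa$ be meager sets with nonmeager union. For each $\alpha<\kappa$ the set $\bigcup_{\gamma\leq\alpha}A_\gamma$ is meager. Choose a pair $(x_\alpha,\Pi_\alpha)$, with intervals of at least two points, which is matched by none of its elements, and let $u_\alpha=u_{x_\alpha,\Pi_\alpha}$. The graph of a Borel function is meager by the Kuratowski--Ulam theorem.

Let $H$ be a meager subset of the plane and choose $v,w,\Sigma$ as in (\ref{planar}). The points matching $(v,\Sigma)$ form a comeager set, so one of them, say $y_0$, belongs to some set $A_\gamma$. Suppose that $\gamma\leq\alpha<\kappa$. Then $y_0$ agrees with $x_\alpha$ on only finitely many intervals of $\Pi_\alpha$, while it agrees with $v$ on infinitely many intervals of $\Sigma$. All but finitely many of the latter are therefore clean with respect to $(x_\alpha,\Pi_\alpha)$. By Claim~\ref{categoryclaim} and (\ref{planar}), the set $\{y:\langle y,u_\alpha(y)\rangle\in H\}$ is meager. This proves Lemma~\ref{categorylemma}.

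\section{Measure}
\label{measuresection}

For $g\in\baire$ consider the continuous function $y\mapsto y\circ g$ from $\cantor$ to $\cantor$. Its graph is a closed null set. Let $\mu_g$ be the image of $\lambda$ under the map $y\mapsto\langle y,y\circ g\rangle$. Every one of these measures is singular. Nevertheless, a null set can carry positive $\mu_g$-measure only if it guesses the next value of $g$ infinitely often, up to a short list.

\begin{lemma}
\label{listlemma}
For every null set $H\subset\cantor\times\cantor$ there is a function $L$, assigning to each $s\in\tree$ a set $L(s)\subset\omega$ of size at most $16^{|s|}$, with the following property. If $g\in\baire$ and $g(k)\notin L(g\res k)$ for all but finitely many $k$, then $H$ is $\mu_g$-null.
\end{lemma}

\begin{proof}
For $j\geq1$ choose an open set $U_j\supset H$ of measure at most $4^{-j}$, and let $\phi$ be the sum of the characteristic functions of these sets. Then $\phi=\infty$ on $H$, and $\|\phi\|_2\leq1$ in $L^2(\lambda)$.

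For $k,n\in\omega$ let $\chi_{k,n}(y,z)=(-1)^{z(k)+y(n)}$. These are distinct characters of the group $\cantor\times\cantor$, so they are orthonormal. For $s\in\tree$ put
\[\rho_s=\prod_{i<|s|}(1+\chi_{i,s(i)}),\qquad a(s)=\int\phi\rho_s\,d\lambda.\]
Note that $0\leq\rho_s\leq2^{|s|}$. The function $\rho_s$ is the density of the following distribution: $y$ is chosen according to $\lambda$, $z(i)=y(s(i))$ for $i<|s|$, and the remaining bits of $z$ are independent fair coin tosses.

If $|s|=k$ then $a(s^\smallfrown n)-a(s)=\int\phi\rho_s\chi_{k,n}\,d\lambda$. By Bessel's inequality,
\[\sum_n|a(s^\smallfrown n)-a(s)|^2\leq\|\phi\rho_s\|_2^2\leq4^k.\]
Hence the set $L(s)=\{n:a(s^\smallfrown n)-a(s)>2^{-k}\}$ has at most $16^k$ elements.

Suppose that $g(k)\notin L(g\res k)$ for all but finitely many $k$. Then $\sup_ka(g\res k)<\infty$. Since the sets $U_j$ are open, $\phi$ is the limit of an increasing sequence of nonnegative functions $\psi$, each depending on finitely many coordinates. For each of them and all sufficiently large $k$,
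\[\int\psi\,d\mu_g=\int\psi\rho_{g\res k}\,d\lambda\leq a(g\res k).\]
By monotone convergence $\int\phi\,d\mu_g<\infty$, so the Borel set $\{\phi=\infty\}\supset H$ is $\mu_g$-null.
\end{proof}

I will need the following known facts.
\begin{itemize}
\item $\add(\cN)\leq\add(\cM)=\min\{\fb,\cov(\cM)\}$ and $\cov(\cM)\leq\non(\cN)$; \cite{bj}, Chapter 2.
\item $\cov(\cM)$ is the least size of a set $F\subset\baire$ such that every function in $\baire$ is eventually different from some member of $F$. This is due to Bartoszy\'nski and Miller; \cite{bj}, Theorem 2.4.1.
\item $\add(\cE)=\add(\cM)$, and every union of fewer than $\cov(\cM)$ closed null sets is null. This is due to Bartoszy\'nski and Shelah \cite{bs}.
\end{itemize}

The next proof codes each initial segment of such a set $F$ into one function, which escapes a null set as soon as a single member of the segment does. The link between eventually different functions and closed null sets goes back to \cite{bs}. For a Luzin-type family extracted from the dual hypothesis $\non(\cM)=\aleph_1$, compare Guzm\'an \cite{guzman}.

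\begin{lemma}
\label{measurelemma}
Suppose that $\add(\cM)=\cov(\cM)=\kappa$. There are functions $g_\alpha\in\baire$, $\alpha<\kappa$, such that every null subset of the plane is $\mu_{g_\alpha}$-null for all sufficiently large $\alpha<\kappa$.
\end{lemma}

\begin{proof}
Let $r(m)=(m+1)16^m$, and call $S$ a \emph{slalom} if it assigns to each $m\in\omega$ a set $S(m)\subset\omega$ of size at most $r(m)$. First, there are functions $f_\gamma\in\baire$, $\gamma<\kappa$, such that for every slalom $S$ some $f_\gamma$ satisfies $f_\gamma(m)\notin S(m)$ for all but finitely many $m$.

To see this, split $\omega$ into consecutive intervals $J_m$ of length $r(m)$, and fix bijections $c_m:\omega^{J_m}\to\omega$. Take a set $F$ of size $\kappa$ as in the second fact, and let the $f_\gamma$ enumerate the functions $m\mapsto c_m(f\res J_m)$ for $f\in F$. Given a slalom $S$, choose $e\in\baire$ which, for each $m$ and each $n\in S(m)$, agrees with $c_m^{-1}(n)$ at some point of $J_m$. If $f\in F$ is eventually different from $e$, then $c_m(f\res J_m)\notin S(m)$ for all but finitely many $m$.

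Now fix $\alpha<\kappa$. Since $\alpha<\cov(\cM)$, there is $h_\alpha\in\baire$ which is infinitely often equal to each $f_\gamma$ with $\gamma\leq\alpha$. Since $\alpha<\fb$, there is an interval partition $\Pi_\alpha$ such that, for each $\gamma\leq\alpha$, all but finitely many intervals of $\Pi_\alpha$ contain a point at which $h_\alpha$ and $f_\gamma$ agree.

Let $t_n:n\in\omega$ enumerate without repetition the finite partial functions from $\omega$ to $\omega$. Let $s\mapsto\#s$ be an injection of $\tree$ into $\omega$ such that $\#s\geq|s|$. Define $g_\alpha$ by recursion: given $g_\alpha\res k$, let $K^\alpha_k$ be the first interval of $\Pi_\alpha$ with $\min K^\alpha_k\geq\#(g_\alpha\res k)$, and let $g_\alpha(k)$ be the number $n$ such that $t_n=h_\alpha\res K^\alpha_k$.

Let $H$ be a null subset of the plane, and let $L$ be given by Lemma~\ref{listlemma}. Put
\[S(m)=\{t_n(m):m\in\dom(t_n)\text{ and }n\in L(s)\text{ for some $s$ with }\#s\leq m\}.\]
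There are at most $m+1$ sequences $s$ with $\#s\leq m$, each of length at most $m$, so $S$ is a slalom. Choose $\gamma$ such that $f_\gamma(m)\notin S(m)$ for all but finitely many $m$, and suppose that $\gamma\leq\alpha<\kappa$.

As $\min K^\alpha_k\geq k$, for every sufficiently large $k$ there is $m\in K^\alpha_k$ such that $h_\alpha(m)=f_\gamma(m)\notin S(m)$. For this $m$ we have $t_{g_\alpha(k)}(m)=h_\alpha(m)$ and $\#(g_\alpha\res k)\leq m$. The definition of $S(m)$ then shows that $g_\alpha(k)\notin L(g_\alpha\res k)$. By Lemma~\ref{listlemma}, the set $H$ is $\mu_{g_\alpha}$-null.
\end{proof}

Towards the proof of Theorem~\ref{secondtheorem}, suppose that $\add(\cN)=\cov(\cM)$. Then $\add(\cM)$ has the same value, and the functions $y\mapsto y\circ g_\alpha$ given by Lemma~\ref{measurelemma} form a Luzin sequence for $\cN$. By Lemma~\ref{keylemma}, $\cN$ is not precipitous. So if $\cN$ is precipitous then $\add(\cN)<\cov(\cM)$, and also $\non(\cN)<\cof(\cN)$ by Lemma~\ref{mslemma}. These inequalities imply $\non(\cN)\geq\aleph_2$ and $\fc\geq\aleph_3$. This proves Theorem~\ref{secondtheorem}.

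To finish the proof of Theorem~\ref{firsttheorem} I must find a Luzin sequence for $\cE$. Let $\kappa=\add(\cE)=\add(\cM)$. It suffices to find functions $g_\alpha\in\baire$, $\alpha<\kappa$, such that every \emph{closed} null subset $C$ of the plane is $\mu_{g_\alpha}$-null for all sufficiently large $\alpha$. For such $\alpha$ the set $\{y:\langle y,y\circ g_\alpha\rangle\in C\}$ is closed and null. Countable unions of sets $C$ cause no difficulty because $\kappa$ has uncountable cofinality. So the functions $y\mapsto y\circ g_\alpha$ will form a Luzin sequence for $\cE$.

If $\kappa=\cov(\cM)$, use Lemma~\ref{measurelemma}. Otherwise $\kappa=\fb$. In this case let $g_\alpha:\alpha<\kappa$ be strictly increasing functions forming an unbounded sequence which is increasing modulo finite. Given a closed null set $C$, choose for each $k$ a clopen set $D_k\supset C$ of measure at most $4^{-k}$, and a number $n_k\geq k$ such that membership of $\langle y,z\rangle$ in $D_k$ depends only on $y\res n_k$ and $z\res n_k$. For all sufficiently large $\alpha$, the function $g=g_\alpha$ satisfies $g(k)\geq n_k$ for infinitely many $k$.

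Fix such a $k$. Since $g$ is strictly increasing, the bits $y(g(i))$ for $i\geq k$ are independent fair coin tosses, jointly independent of $y\res n_k$ and of the bits $y(g(i))$ for $i<k$. So the pair $\langle y\res n_k,z\res n_k\rangle$ has the same distribution under $\mu_g$ as under the density $\rho_{g\res k}$. It follows that
\[\mu_g(C)\leq\mu_g(D_k)=\int_{D_k}\rho_{g\res k}\,d\lambda\leq2^k\cdot4^{-k}.\]
This holds for infinitely many $k$, so $\mu_g(C)=0$. The proof of Theorem~\ref{firsttheorem} is complete.

The hypothesis $\add(\cN)=\cov(\cM)$ is in fact equivalent to the existence of a Luzin sequence of Borel functions for $\cN$. For the converse, note that by Luzin's theorem the graph of a Borel function includes a compact null set whose projection has positive measure. If $\add(\cN)<\cov(\cM)$, then any $\add(\cN)$ many such compact sets have null union, and this union violates the definition of a Luzin sequence. So the configuration left open in Theorem~\ref{secondtheorem} cannot be handled by a better choice of Borel functions.

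\section{Examples}

If Empty wins the descending chain game for the restriction of an ideal to one positive set, then he wins it for the whole ideal. The theorems therefore extend to every $\sigma$-ideal which is somewhere isomorphic to one of the ideals treated above. I close with the other pavement submeasures mentioned in the introduction of \cite{z:two}.

\begin{example}
Let $0<s\leq n$. The subsets of $\mathbb{R}^n$ of zero $s$-dimensional Hausdorff measure form the null ideal of a pavement submeasure. Its pavers are the dyadic cubes, each weighted by the $s$-th power of its diameter. There is a compact set of finite positive $s$-dimensional measure, for instance a suitable self-similar set. By the measure isomorphism theorem (\cite{kechris}, 17.41), the restriction of the ideal to this set is isomorphic to $\cN$. Hence the ideal is not precipitous unless the inequalities of Theorem~\ref{secondtheorem} hold. The same applies to every atomless Hausdorff or packing measure on a Polish space which has a Borel set of finite positive measure.
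\end{example}

\begin{example}
Zapletal associates with $\baire$-bounding the submeasure on $\baire$ with pavers $p_{t,n}=\{f\supset t:f(|t|)<n\}$, for $t\in\tree$ and $n\in\omega$. The paver $p_{t,n}$ has weight $\epsilon_t>0$, where $\sum_t\epsilon_t<\infty$. Its null ideal $I$ is not precipitous in ZFC, and here Lemma~\ref{mslemma} is enough.

The ideal $I$ consists of the subsets of the sets $A_h=\{f:\exists^\infty k\ f(k)<h(f\res k)\}$, for $h:\tree\to\omega$. In one direction, $A_h$ is covered by $\{p_{t,h(t)}:|t|\geq k\}$ for every $k$, so it is null. In the other, take covers of a null set $A$ of weights less than $2^{-j}$, for $j\in\omega$. Each $t$ occurs only finitely often in all these covers together. If $h(t)$ bounds the numbers $n$ for which $p_{t,n}$ occurs, then $A\subset A_h$.

It follows that $\cof(I)\leq\fd$. It also follows that every nondominating subset of $\baire$ belongs to $I$, so $\non(I)\geq\fd$. Thus $\non(I)=\cof(I)$.
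\end{example}

\end{document}
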